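\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Eu}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Distributions whose heat flow map is an optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when the heat flow map of Kim and Milman, which is also the deterministic sampler of diffusion models, coincides with the Brenier map. For a light-tailed distribution on $\R^d$, we prove that the two maps agree at every noise level if and only if the distribution is an orthogonal product of one-dimensional and radial factors. Otherwise they differ outside a discrete set of noise levels. For finitely supported distributions a single level decides: the heat flow map onto a finite mixture of Gaussians with a common isotropic covariance is optimal if and only if the mixing measure is a product in some orthonormal basis.
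\end{abstract}

\section{Introduction}

Writing a distribution as a deformation of the standard Gaussian measure is a basic operation in probability and statistics. Two constructions are in common use. The Brenier map \cite{Brenier} minimizes the mean squared displacement. The heat flow map of Kim and Milman \cite{KM} is obtained by diffusing the distribution until it becomes Gaussian and following the particles backwards. Introduced to generalize Caffarelli's contraction theorem, it has since reappeared as the probability flow of diffusion models \cite{Song} and as the rectified flow from an independent Gaussian source \cite{Liu}. Each infinitesimal step of this flow is an optimal transport, but a composition of optimal maps need not be optimal. Whether the two maps coincide was left open in \cite{KM}. Khrulkov, Ryzhakov, Chertkov and Oseledets \cite{KRCO} found no numerical difference between them, and conjectured that they agree, perhaps approximately, for all distributions or at least for a very large class.

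\vskip .1in
Earlier work on this question is of two kinds. Some results give sufficient conditions. The maps agree if the Jacobians of the velocity field commute along trajectories, which covers one-dimensional, radial and Gaussian targets; see \cite[Section 6]{KM} and \cite{KRCO,BRRS}.

Other results give counterexamples. Tanana \cite{Tanana} found one with an anisotropic Gaussian source, and Lavenant and Santambrogio \cite{LS} found one with the standard source. Both argue by contradiction: optimality along the whole flow would force two matrices to commute, and a target is built for which they do not. For unsmoothed atomic targets, the cells of the two maps are compared in \cite{PHHD,HL}; see also \cite{BM} for a recent discussion. Thus the maps do not always agree. To our knowledge, however, the distributions for which they do agree have not been determined, even among Gaussian mixtures, where the failure of the commutation condition only suggests that the map may not be optimal \cite{BRRS}.

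\vskip .1in
Let $\mu$ be a distribution on $\R^d$ with light tails, and let $T_\eps$ be the heat flow map onto $\mu*\N(0,\eps^2I)$. We prove that the classical examples and their products are the only distributions for which the flow stays optimal. Either $\mu$ is an orthogonal product of one-dimensional and radial measures, and every $T_\eps$ is optimal, or $T_\eps$ is optimal for only finitely many $\eps$ in each half-line $[\eps_0,\infty)$, $\eps_0>0$. The proof shows that optimality forces the complex zeros of the Laplace transform of $\mu$ to lie on hyperplanes and round cylinders. When $\mu$ has finite support, a different argument settles the question at each fixed noise level: $T_\eps$ is optimal exactly when $\mu$ is a product measure in some orthonormal basis. For instance, three non-collinear centers never give an optimal map, whatever their weights and whatever $\eps>0$.

\vskip .1in
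Section~\ref{s:not} defines the two maps. Section~\ref{s:all} contains the classification for general distributions, and Section~\ref{s:one} the one for mixtures. In Section~\ref{s:app} we draw consequences for empirical measures and generic targets. The longer proofs are gathered in the Appendix.

\section{Heat flow maps and Brenier maps: notation and known facts}\label{s:not}

We write $\gamma$ for the standard Gaussian measure on $\R^d$ and for its density, $T_\#\alpha$ for the image of a measure $\alpha$ by a map $T$, and $[A,B]=AB-BA$. The products $x\cdot y$ and $x\otimes y=xy^{\top}$ are extended bilinearly to $\C^d$. Gaussian measures may be degenerate.

\begin{theorem}[Brenier \cite{Brenier}]
Let $\alpha,\beta$ be probability measures on $\R^d$ with finite second moments, $\alpha$ being absolutely continuous. Among the maps with $T_\#\alpha=\beta$, exactly one (up to $\alpha$-null sets) minimizes $\int|T(x)-x|^2d\alpha$. It is the only such map that is the gradient of a convex function.
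\end{theorem}

We call this map \emph{optimal}. If $\alpha$ has a positive density, a smooth optimal map is a gradient, that is, its Jacobian matrix is symmetric everywhere. Our necessary conditions use only this symmetry.

Throughout, $Y$ is a random vector whose law $\mu$ satisfies
\begin{equation}\label{H}\tag{H}
\int e^{|y|^p}\,d\mu(y)<\infty\qquad\text{for some }p>1 .
\end{equation}
This holds for every sub-Gaussian measure, in particular for compactly supported measures, finite Gaussian mixtures and strongly log-concave measures. For $\theta\in\R^d$ and $s\ge0$ put
\[
M(\theta,s)=\int e^{\theta\cdot y-s|y|^2/2}\,d\mu(y),\qquad
m=\nabla_\theta\log M,\qquad C=D^2_\theta\log M .
\]
These functions are smooth on $\R^d\times[0,\infty)$ and real analytic for $s>0$. When the second argument is omitted, it is $s=0$. By \eqref{H} and Young's inequality, $M(\theta)$ extends to an entire function of finite order on $\C^d$.

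Let $G\sim\gamma$ be independent of $Y$. The density of $\sigma Y+G$ is $\rho_\sigma(b)=\gamma(b)M(\sigma b,\sigma^2)$, and $m(\sigma b,\sigma^2)=\mathbb E[Y\mid\sigma Y+G=b]$. Consider the equation
\begin{equation}\label{ode}
b'(\sigma)=m(\sigma b(\sigma),\sigma^2),\qquad\sigma\ge0 .
\end{equation}
We denote by $\Phi_{\tau,\sigma}$ its flow from time $\tau$ to time $\sigma\ge\tau$, and set $\Phi_\sigma=\Phi_{0,\sigma}$.

\begin{lemma}\label{l:flow}
The maps $\Phi_{\tau,\sigma}$ are defined on all of $\R^d$ and push $\rho_\tau$ forward to $\rho_\sigma$. The map $(\sigma,a)\mapsto\Phi_\sigma(a)$ is smooth on $[0,\infty)\times\R^d$. For fixed $a$, the matrix $J(\sigma)=D\Phi_\sigma(a)$ is real analytic on $(0,\infty)$ and satisfies
\begin{equation}\label{jac}
J'(\sigma)=\sigma\,C(\sigma\Phi_\sigma(a),\sigma^2)\,J(\sigma),\qquad J(0)=I .
\end{equation}
\end{lemma}

\begin{proof}
The field $v_\sigma(b)=m(\sigma b,\sigma^2)$ is smooth, so local solutions exist. The weight $\gamma(b-\sigma y)$ decreases with $|\sigma y-b|$, hence $|\sigma v_\sigma(b)-b|\le\int|\sigma y-b|\,d\mu(y)$. The field therefore grows at most linearly for $\sigma>0$, and solutions do not explode. Since $\partial_\sigma\rho_\sigma+\operatorname{div}(\rho_\sigma v_\sigma)=0$, we have $(\rho_\sigma\circ\Phi_{\tau,\sigma})\det D\Phi_{\tau,\sigma}=\rho_\tau$. As $\Phi_{\tau,\sigma}$ is injective and both densities have mass one, this gives the push-forward property. The rest is the regularity theory of ordinary differential equations.
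\end{proof}

\begin{definition}
For $\eps>0$, the \emph{heat flow map} from $\gamma$ to $\mu^\eps=\mu*\N(0,\eps^2I)$ is $T_\eps=\eps\,\Phi_{1/\eps}$.
\end{definition}

\begin{remark}
This is the usual map. Indeed $\sigma v_\sigma(b)=b+\nabla\log\rho_\sigma(b)$, so the curve $x(t)=T_{\sqrt{t+\eps^2}}(a)$ satisfies
\[
\dot x=-\tfrac12\nabla\log\big(\mu^\eps*\N(0,tI)\big)(x),\qquad x(0)=T_\eps(a),\qquad \lim_{t\to\infty}x(t)/\sqrt t=a .
\]
In particular $T_\eps$ depends only on the target $\mu^\eps$. The Ornstein--Uhlenbeck trajectories of \cite{KM,KRCO,LS} are the curves $u\mapsto e^{-u}x(e^{2u}-1)$.
\end{remark}

Replacing $Y$ by $Y+y_0$ replaces $\Phi_\sigma$ by $\Phi_\sigma+\sigma y_0$. We are thus free to translate $\mu$.

\section{Optimality along the flow}\label{s:all}

\subsection{Block-radial measures}

The flow stays optimal when all its steps belong to a family of gradients of convex functions that is closed under composition. Increasing maps acting coordinatewise and radial distortions are two such families, called admissible in \cite[Section 4]{BLL}. They lead to the following class.

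\begin{definition}
The measure $\mu$ is \emph{block-radial} if there are a point $y_0$ and an orthogonal decomposition $\R^d=E_1\oplus\dots\oplus E_k$ such that
\begin{enumerate}
\item the projections of $Y-y_0$ on $E_1,\dots,E_k$ are independent;
\item whenever $\dim E_i\ge2$, the law of the projection on $E_i$ is invariant under the orthogonal group of $E_i$.
\end{enumerate}
\end{definition}

The one-dimensional factors are arbitrary, so every Gaussian measure is block-radial. The next statement is essentially known \cite[Section 6]{KM}.

\begin{prop}\label{p:suff}
If $\mu$ is block-radial, then $\Phi_{\tau,\sigma}$ is optimal for all $0\le\tau\le\sigma$.
\end{prop}

\begin{proof}
Take $y_0=0$. The function $M(\theta,s)$ factorizes over the blocks, so the flow acts separately on each $E_i$. On a line it is an increasing map. On a block of higher dimension the field is radial, and the flow has the form $x\mapsto f(|x|)x/|x|$ with $f$ increasing and $f(0)=0$. As in \cite[Section 4]{BLL}, these maps are gradients of convex functions, the second one of $x\mapsto\int_0^{|x|}f$. It remains to add up the potentials of the blocks.
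\end{proof}

\subsection{Rigidity}

Many other families of optimal maps are closed under composition. On the space of symmetric matrices, for example, one may apply an increasing function to the eigenvalues. Our first theorem shows that such families give no new example.

\begin{theorem}\label{t:main}
Let $\mu$ satisfy \eqref{H}. The following are equivalent.
\begin{enumerate}
\item[(i)] The measure $\mu$ is block-radial.
\item[(ii)] All the maps $\Phi_{\tau,\sigma}$ are optimal. In particular, $T_\eps$ is optimal for every $\eps>0$.
\item[(iii)] For some $\eps_0>0$, the map $T_\eps$ is a gradient for infinitely many $\eps\ge\eps_0$.
\end{enumerate}
\end{theorem}

We will deduce (i) from a consequence of (iii) that only involves the limit of large noise:
\begin{equation}\label{F}\tag{F}
\text{for every $a$, all Taylor coefficients of $\sigma\mapsto D\Phi_\sigma(a)$ at $0$ are symmetric.}
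\end{equation}
Two propositions are needed; both are proved in the Appendix. The first turns \eqref{F} into differential equations for the Laplace transform. Its starting point, differentiating the symmetry of the Jacobian in time, is that of \cite{Tanana,LS}. At $s=0$, set
\[
B=D^2\Big(\frac{\Delta M}{M}\Big),\qquad \Eu=\theta\cdot\nabla,\qquad\partial_m=m(\theta)\cdot\nabla,
\]
where the two operators act on matrices entry by entry.

\begin{prop}\label{p:eq}
If \eqref{F} holds, then on $\R^d$
\begin{align}
[C,\Eu C]&=0,\label{I1}\\
[B,\Eu C]+[C,\ \Eu B+2B-2\partial_mC]&=0.\label{I2}
\end{align}
\end{prop}

The second proposition, which is the main step, extracts one factor of $\mu$ from these equations.

\begin{prop}\label{p:split}
Let $\mu$ be a centered, non-Gaussian measure satisfying \eqref{H}, \eqref{I1} and \eqref{I2}. There is an orthogonal projection $P\ne0$ such that $PY$ and $Y-PY$ are independent and, if $P$ has rank at least $2$, the law of $PY$ is invariant under the orthogonal group of the range of $P$.
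\end{prop}

\begin{remark}
Condition \eqref{H} serves to make $M$ entire and to provide a complex zero of $M$ when $\mu$ is not Gaussian. We do not treat heavier tails. We also do not know whether a measure that is not block-radial can have an exceptional level $\eps>0$ at which $T_\eps$ is optimal. The next section excludes this for finite supports.
\end{remark}

\section{Optimality at a single noise level}\label{s:one}

At one fixed level, the contributions of non-commuting Jacobians at different times might cancel in \eqref{jac}. For Gaussian mixtures this never happens identically in $a$.

\begin{theorem}\label{t:mix}
Let $\mu$ have finite support and let $\eps>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] In some orthonormal basis, $\mu$ is a product of one-dimensional measures.
\item[(ii)] The heat flow map from $\gamma$ to $\mu*\N(0,\eps^2I)$ is optimal.
\item[(iii)] This map is a gradient.
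\end{enumerate}
\end{theorem}

The proof follows trajectories that start far away and are attracted by an extreme atom. Dirac masses being trivial, we translate $\mu$ so that it is proportional to $\delta_0+\sum_{j=1}^Nw_j\delta_{y_j}$, where $N\ge1$, $w_j>0$, and $0$ is a vertex of the convex hull of the support. The open cone
\[
\Omega=\{\omega\in\R^d:\ \omega\cdot y_j<0\text{ for all }j\}
\]
is then non-empty. We use the following lemma, whose proof is also in the Appendix.

\begin{lemma}\label{l:sector}
Fix $\omega\in\Omega$ and let $r\to+\infty$.
\begin{enumerate}
\item[(a)] We have $\Phi_\sigma(r\omega)=r\omega+O(1/r)$ uniformly in $\sigma\ge0$, and the limit $A_\omega(r)=\lim_{\sigma\to\infty}D\Phi_\sigma(r\omega)$ exists for large $r$.
\item[(b)] We have $A_\omega(r)=I+r^{-2}Q(\omega)+o(r^{-2})$, where $Q(\omega)=\int_0^\infty\tau\,C(\tau\omega)\,d\tau$.
\item[(c)] If a fixed linear combination of the entries of $A_\omega(r)$ is $O(e^{-\kappa r})$ for some $\kappa>0$, then it vanishes for all large $r$.
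\end{enumerate}
\end{lemma}

The matrix $D\Phi_{1/\eps}(r\omega)$ differs from $A_\omega(r)$ by exponentially small terms, indexed by the sums of the $y_j$. By (c), the matrix $A_\omega(r)$ cannot compensate for an asymmetry created by these terms, so each of them yields a separate constraint.

\section{Applications}\label{s:app}

In this section $d\ge2$. The support of a finitely supported product measure is a Cartesian product. It either lies on a line or contains the vertices of a right triangle. By Theorem~\ref{t:mix}, if a finite support has neither property, then no $T_\eps$ is optimal.

\subsection{Diffusion models on empirical measures}

Let $Y_1,\dots,Y_n$ be independent observations from an absolutely continuous law, with empirical measure $\mu_n$. A diffusion model that uses the exact score of $\mu_n$ and stops at a positive noise level computes, up to a dilation, one of the maps $T_\eps$ of $\mu_n$.

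\begin{prop}
If $n\ge3$, then almost surely there is no $\eps>0$ for which the heat flow map onto $\mu_n*\N(0,\eps^2I)$ is optimal.
\end{prop}

\begin{proof}
Almost surely, no three observations are collinear or form a right triangle.
\end{proof}

\subsection{Generic targets}

Kim and Milman expected their map to differ from the Brenier map in general. This holds in the topological sense and in the sense of measure.

\begin{prop}
\begin{enumerate}
\item Fix $\eps>0$ and a closed ball. Among the probability measures $\mu$ on this ball, those for which $T_\eps$ is not a gradient form an open dense set for the weak topology.
\item Among the mixtures of $n\ge3$ Gaussians with arbitrary positive weights, means and positive definite covariances, the heat flow map is optimal only for a Lebesgue-null set of parameters.
\end{enumerate}
\end{prop}

\begin{proof}
In the first case $M$ and its derivatives depend continuously on $\mu$, locally uniformly in $(\theta,s)$. Hence so does $DT_\eps(a)$, which gives openness. Measures supported on at least three points, with no collinear triple and no right triangle, are dense.

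In the second case, the mixture can be written as $\mu^\eps$, where $\mu$ is again a non-degenerate Gaussian mixture and $\eps$ is locally independent of the parameters. The field in \eqref{ode} is then jointly real analytic in $\sigma\in\R$, $b$ and the parameters. So, for each $a$, the antisymmetric part of the Jacobian of the heat flow map at $a$ is real analytic on the connected parameter space. By Theorem~\ref{t:mix}, for some $a$ it does not vanish identically. Its zero set is then null.
\end{proof}

\section{Appendix}

We begin with a formal version of a classical fact on symmetric matrices that commute with their derivative; see \cite{Goff}.

\begin{lemma}\label{l:comm}
Let $A(x)=\sum_{k\ge0}A_kx^k$ be a formal series of real symmetric matrices with $[A,A']=0$. Then the $A_k$ commute pairwise.
\end{lemma}

\begin{proof}
We argue by induction on the size of the matrices. If all $A_k$ are scalar there is nothing to prove. Otherwise let $A_k$ be the first non-scalar coefficient. Suppose that some coefficient does not commute with $A_k$, and let $A_l$ be the first one, so that $l>k$. The coefficient of $x^{k+l-1}$ in $[A,A']$ gives
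\[
(l-k)[A_k,A_l]+\sum_{k<i<j<l,\ i+j=k+l}(j-i)[A_i,A_j]=0 .
\]
The sum commutes with $A_k$, so $[A_k,[A_k,A_l]]=0$. In an eigenbasis of $A_k$ this implies $[A_k,A_l]=0$, a contradiction. Hence all coefficients preserve the eigenspaces of $A_k$, and the induction hypothesis applies to each eigenspace.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:eq}]
Fix $a$ and set $\Sigma(\sigma)=C(\sigma\Phi_\sigma(a),\sigma^2)$. We compute with Taylor series at $\sigma=0$. By \eqref{F}, $J$ and $J'$ are symmetric. By \eqref{jac}, so is $J'J^{-1}=\sigma\Sigma$. Therefore $[J,J']=0$. By Lemma~\ref{l:comm} the coefficients of $J$ commute, hence so do those of $\Sigma$. Thus $[\Sigma,\sigma\Sigma']$ vanishes to infinite order at $0$.

By \eqref{ode} we have $[\Sigma,\sigma\Sigma']=R(\sigma\Phi_\sigma(a),\sigma^2)$, where
\[
R(\theta,s)=\big[C,\ (\theta+sm)\cdot\nabla C+2s\,\partial_sC\big](\theta,s).
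\]
Suppose that the Taylor series of $R$ at $(0,0)$ is not zero. Give weight $1$ to $\theta$ and weight $2$ to $s$, and let $R_k$ be its non-zero part of lowest weight $k$. Then
\[
R(\sigma\Phi_\sigma(a),\sigma^2)=\sigma^kR_k(a,1)+O(\sigma^{k+1}).
\]
So $R_k(a,1)=0$ for all $a$, and $R_k=0$ by homogeneity, a contradiction. The functions $R(\cdot,0)$ and $\partial_sR(\cdot,0)$ are real analytic on $\R^d$, hence they vanish identically. The first equality is \eqref{I1}. Since $\partial_sM=-\frac12\Delta M$, we have $\partial_sC=-B/2$ at $s=0$, and the second equality is \eqref{I2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:split}]
The functions $m$, $C$ and $B$ extend meromorphically to $\C^d$, and \eqref{I2} remains true where $M\neq0$.

For $\theta\in\R^d$, let $\A_\theta$ be the complex unital algebra generated by the Taylor coefficients of $r\mapsto C(r\theta)$ at $0$. By \eqref{I1} and Lemma~\ref{l:comm}, there is a \emph{real} orthonormal basis $\mathcal B_\theta$ in which all elements of $\A_\theta$ are diagonal. We have $m(0)=0$ and $\frac d{dr}m(r\theta)=C(r\theta)\theta$. By analytic continuation in $r$,
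\begin{equation}\label{alg}
C(r\theta)\in\A_\theta,\qquad m(r\theta)\in\A_\theta\,\theta
\qquad\text{for all $r\in\C$ with $M(r\theta)\ne0$.}
\end{equation}

\vskip .05in
\noindent\emph{Step 1: a branch of zeros.}
Choose $\theta_0\in\R^d$ such that $\theta_0\cdot Y$ is not Gaussian. The entire function $r\mapsto M(r\theta_0)$ has finite order. If it had no zero, it would be the exponential of a polynomial, by Hadamard's factorization theorem. But by Marcinkiewicz's theorem \cite{Mar}, a characteristic function of this form is Gaussian. So it has a zero, which is not the origin.

Apply the Weierstrass preparation theorem to $(r,\theta)\mapsto M(r\theta)$ at this zero. For $\theta$ outside a proper analytic subset of a complex ball around $\theta_0$, the distinct roots of the Weierstrass polynomial are locally holomorphic in $\theta$, with constant multiplicities. Such a subset cannot contain all real points of the ball. We thus find a complex ball $W$ with real center, a disc $U\subset\C\setminus\{0\}$, an integer $q\ge1$, and holomorphic functions $\lambda$ on $W$ and $h$ on $U\times W$ such that $1/\lambda$ takes its values in $U$ and
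\begin{equation}\label{fact}
M(r\theta)=(1-r\lambda(\theta))^q\,e^{h(r,\theta)},\qquad(r,\theta)\in U\times W .
\end{equation}
The left side depends only on $r\theta$, so $\lambda$ is locally homogeneous of degree one. Hence $\theta\cdot\nabla\lambda=\lambda\ne0$ and $D^2\lambda\,\theta=0$. From now on $\theta$ lies in the real ball $V=W\cap\R^d$, and $\nabla$, $D^2$, $\Delta$ act on $\theta$.

\vskip .05in
\noindent\emph{Step 2: the branch satisfies a real eikonal equation.}
By \eqref{fact},
\[
r^2C(r\theta)=-\frac{qr^2}{(1-r\lambda)^2}\,\nabla\lambda\otimes\nabla\lambda-\frac{qr}{1-r\lambda}\,D^2\lambda+D^2h .
\]
Let $r\to1/\lambda(\theta)$ and use \eqref{alg}. We obtain first $\nabla\lambda\otimes\nabla\lambda\in\A_\theta$, and then $D^2\lambda\in\A_\theta$. Since $\nabla\lambda\otimes\nabla\lambda$ is diagonal in $\mathcal B_\theta$, the vector $\nabla\lambda$ is a non-zero complex multiple of a vector of $\mathcal B_\theta$. It is therefore an eigenvector of $D^2\lambda$. The eigenvalue is zero, because $D^2\lambda\,\theta=0$ and $\theta\cdot\nabla\lambda\ne0$. Consequently $\nabla\lambda\cdot\nabla\lambda$ is a constant $c^2\ne0$ on $V$. Put
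\[
g=\lambda/c,\qquad n=\nabla g,\qquad S=D^2g .
\]
Up to sign, $n$ belongs to $\mathcal B_\theta$. So $n$ is a real unit vector, $g=\theta\cdot n$ is real and non-zero, and
\begin{equation}\label{S}
Sn=S\theta=0,\qquad n\otimes n\in\A_\theta,\qquad S\in\A_\theta .
\end{equation}
Write $\partial_n=n\cdot\nabla$. Differentiating $Sn=0$ gives
\begin{equation}\label{ric}
\partial_nS=-S^2 .
\end{equation}

\vskip .05in
\noindent\emph{Step 3: the gradient of $\tr S^2$ is parallel to $n$.}
Fix $r\in U$ and work near a point of $V$ where $r\lambda\ne1$. With local branches of the logarithm, write
\[
L(\theta)=\log M(r\theta)=F(g(\theta))+h(r,\theta),\qquad F(x)=q\log(1-rcx).
\]
The derivatives $F'$ and $F''$ are always evaluated at $g(\theta)$. We have
\begin{equation}\label{hessL}
\begin{aligned}
\nabla L&=r\,m(r\theta)=F'n+\nabla h,\\
D^2L&=r^2C(r\theta)=F''\,n\otimes n+F'S+D^2h .
\end{aligned}
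\end{equation}
By \eqref{alg} and \eqref{S}, the vector $D^2L\,n$ is parallel to $n$, and $S\nabla L=0$ since $S$ commutes with $\A_\theta$ and annihilates $\theta$. By \eqref{hessL}, $h$ has the same two properties.

The identity $S\nabla L=0$ says that the derivative of $n$ in the direction $\nabla L$ vanishes. Differentiating the relation $D^2L\,n=\alpha n$ in this direction, we get
\begin{equation}\label{drift}
(\partial_mC)(r\theta)\,n\ \text{ is parallel to }n .
\end{equation}

Next, $r^4B(r\theta)$ is the Hessian of
\begin{equation}\label{bohm}
\Delta L+\nabla L\cdot\nabla L=\chi+F'\Delta g+(\Delta h+\nabla h\cdot\nabla h),
\end{equation}
where $\chi=F''+(F')^2+2F'\partial_nh$. The vector $\nabla(\partial_nh)=D^2h\,n+S\nabla h$ is parallel to $n$, hence so is $\nabla\chi$. As $\partial_nn=Sn=0$, it follows that $D^2\chi\,n$ is parallel to $n$ too.

Now fix $\theta\in V$ and a vector $v\in\mathcal B_\theta$ orthogonal to $n$, with $Sv=kv$, and let $r$ vary. Consider the meromorphic functions
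\[
w(r)=v\cdot B(r\theta)n,\qquad\delta(r)=n\cdot C(r\theta)n-v\cdot C(r\theta)v .
\]
The term $\chi$ in \eqref{bohm} does not contribute to $w$, and $h$ is holomorphic at $r=1/\lambda(\theta)$. So, as $r\to1/\lambda(\theta)$,
\begin{equation}\label{poles}
\begin{aligned}
r^4w(r)&=F''\;v\cdot\nabla\Delta g+F'\;v\cdot D^2(\Delta g)\,n+O(1),\\
r^2\delta(r)&=F''-kF'+O(1).
\end{aligned}
\end{equation}
As functions of $r$, $F''$ has a double pole there and $F'$ has a simple pole. In particular $\delta\not\equiv0$.

Evaluate \eqref{I2} at $r\theta$, apply it to $n$ and take the product with $v$. Both $n$ and $v$ are eigenvectors of $C(r\theta)$ for all $r$, and $\Eu$ acts as $r\frac d{dr}$. In view of \eqref{drift}, we find
\[
r\,w\,\delta'-\delta\,(rw'+2w)=0 .
\]
Thus $r^2w/\delta$ is a constant $\kappa$, that is, $r^4w=\kappa\,r^2\delta$. Comparing in \eqref{poles} first the double poles and then the simple poles gives
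\[
v\cdot\nabla\Delta g=\kappa,\qquad v\cdot D^2(\Delta g)\,n=-k\kappa .
\]
Therefore
\[
v\cdot\nabla(\partial_n\Delta g)=v\cdot D^2(\Delta g)\,n+Sv\cdot\nabla\Delta g=0 .
\]
By \eqref{ric}, $\partial_n\Delta g=-\tr S^2$. Since the vectors $v$ span $n^\perp$, the claim follows.

\vskip .05in
\noindent\emph{Step 4: the level sets of $g$ are hyperplanes or round cylinders.}
The function $\tr S^2$ is homogeneous of degree $-2$. By Step 3 and Euler's identity, $g\,\partial_n\tr S^2=-2\tr S^2$. By \eqref{ric} this reads $g\tr S^3=\tr S^2$. Applying $\partial_n$ once more gives $g\tr S^4=\tr S^3$. Hence
\[
\tr\big((S-gS^2)^2\big)=\tr S^2-2g\tr S^3+g^2\tr S^4=0 .
\]
As $S$ is real symmetric, $gS^2=S$. It follows that
\[
P=D^2(g^2/2)=n\otimes n+gS
\]
is a non-zero orthogonal projection at each point of $V$. Its trace, which is also its squared Hilbert--Schmidt norm $|P|^2$, is constant by continuity. Since $P$ is a Hessian, $\Delta P=D^2\tr P=0$. Then $0=\frac12\Delta|P|^2=|\nabla P|^2$, so $P$ is constant.

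\vskip .05in
\noindent\emph{Step 5: splitting.}
We have $P\theta=gn$. By \eqref{alg} and \eqref{S}, the matrix $C(\theta)$ commutes with $P$ and with $P\theta\otimes P\theta$ for $\theta\in V$. By analyticity this holds on all of $\R^d$. The first commutation gives $M(\theta)=M(P\theta)M(\theta-P\theta)$, which is the required independence. If $\theta$ is in the range of $P$, the second shows that $C(r\theta)\theta$ is parallel to $\theta$ for real $r\neq0$. Hence so is $m(\theta)=\int_0^1C(r\theta)\theta\,dr$. When the rank of $P$ is at least $2$, $M$ is therefore constant on the centered spheres of its range, and the law of $PY$ is orthogonally invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Proposition~\ref{p:suff} shows that (i) implies (ii), which implies (iii). Assume (iii). For each $a$, the antisymmetric part of $D\Phi_\sigma(a)$ has infinitely many zeros in $(0,1/\eps_0]$. If they accumulate at a positive point, it vanishes identically, by Lemma~\ref{l:flow}. If they accumulate at $0$, all its derivatives vanish there. In both cases \eqref{F} holds.

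We prove by induction on $d$ that \eqref{F} implies (i). We may assume that $\mu$ is centered. If $d=1$ or if $\mu$ is Gaussian, (i) holds. Otherwise Propositions~\ref{p:eq} and~\ref{p:split} provide a projection $P$, whose range is a first block. If $P=I$ we are done. If not, the flow \eqref{ode} is the product of the flows associated with $PY$ and $Y-PY$. The law of $Y-PY$ on $\ker P$ thus satisfies \eqref{H} and \eqref{F}, and it is block-radial by induction.
\end{proof}

In the two remaining proofs, $K$ and $\kappa$ denote positive constants that do not depend on $r$ and may change from line to line.

\begin{proof}[Proof of Lemma~\ref{l:sector}]
Here
\[
m(\theta,s)=\frac{\sum_jw_jf_j\,y_j}{1+\sum_jw_jf_j},\qquad f_j=e^{\theta\cdot y_j-s|y_j|^2/2}.
\]
With $\sigma=\tau/r$ and $b=r\omega+\xi$, equation \eqref{ode} becomes
\begin{equation}\label{resc}
\frac{d\xi}{d\tau}=\frac1r\;m\Big(\tau\omega+\frac{\tau\xi}r,\ \frac{\tau^2}{r^2}\Big).
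\end{equation}
Let $\eta=\min_j(-\omega\cdot y_j)$ and choose $\tau_0>0$ with $\sum_jw_je^{-\eta\tau_0/2}\le1/4$. We let $r$ vary in the complex sector
\[
\mathcal S=\{r:\ |r|>r_0,\ |\arg r|<2\pi/3\},
\]
and solve \eqref{resc} along the path made of the segment $[0,\tau_0]$ followed by the half-line $\tau=\tau_0+ur^{2/3}$, $u\ge0$. For positive $r$ this path is $[0,\infty)$.

Since $\cos(4\pi/9)>1/6$, we have $|\tau|\le6\re\tau$ and $|d\tau|\le6\,d(\re\tau)$ along the path. On the half-line, $\tau/r=\tau_0/r+ur^{-1/3}$. With $x=u|r|^{-1/3}$, this gives
\[
\re\frac{\tau^2}{r^2}\ \ge\ \frac{x^2}6-\frac{2x\tau_0}{|r|}-\frac{\tau_0^2}{|r|^2}\ \ge\ -\frac{7\tau_0^2}{|r|^2}.
\]
Hence, if $r_0$ is large, for all $\xi\in\C^d$ with $|\xi|\le2$ we have on the half-line
\[
|f_j|\le2e^{-\eta\re\tau/2},\qquad\Big|1+\sum_jw_jf_j\Big|\ge\frac12 .
\]
The same bounds hold on the segment, where $f_j\to e^{\tau\omega\cdot y_j}$ uniformly as $|r|\to\infty$. The right side of \eqref{resc} is thus holomorphic and bounded by $K|r|^{-1}e^{-\eta\re\tau/2}$, whose integral along the path is $O(1/|r|)$.

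After increasing $r_0$, the solution issued from any $\xi_0\in\C^d$ with $|\xi_0|<1$ exists along the whole path and stays within $O(1/|r|)$ of $\xi_0$. For each $u$ it is holomorphic in $(r,\xi_0)$, and it converges uniformly as $u\to\infty$. By Cauchy's estimates, its derivative with respect to $\xi_0$ at $0$ converges to a bounded holomorphic function of $r\in\mathcal S$. This proves (a), and shows that $A_\omega$ has a bounded holomorphic extension to $\mathcal S$.

For positive $r$, equation \eqref{jac} reads
\[
\frac{dJ}{d\tau}=r^{-2}\,\tau\,C\Big(\tau\omega+\frac{\tau\xi}r,\ \frac{\tau^2}{r^2}\Big)J,
\]
with $|C|\le Ke^{-\eta\tau/2}$. Gronwall's lemma and dominated convergence give (b).

Part (c) is Watson's uniqueness principle for sectors of opening larger than $\pi$; we recall the argument. Let $\ell(r)$ be the linear combination and set $\varphi(z)=\ell((z+z_0)^{4/3})$, where $z_0>r_0^{3/4}$. This function is bounded and holomorphic for $\re z\ge0$. For every $t>0$, the function $e^{tz}\varphi(z)$ is of exponential type, and it is bounded on the imaginary axis and on the positive real axis. By the Phragm\'en--Lindel\"of principle it is bounded on both quadrants, and then bounded by $\sup|\varphi|$ on the half-plane. Letting $t\to\infty$ gives $\varphi=0$.
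\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mix}]
By Proposition~\ref{p:suff}, we only have to show that (iii) implies (i). Put $\sigma_0=1/\eps$, so that $D\Phi_{\sigma_0}$ is symmetric everywhere.

\vskip .05in
\noindent\emph{Step 1: an exponential expansion.}
Expanding $\log(1+\sum_jw_jf_j)$ in powers of the $f_j$, we obtain, for $s\ge0$ and $\sum_jw_je^{\theta\cdot y_j}<1$,
\begin{equation}\label{dir}
C(\theta,s)=\sum_{z\in Z}c_z(s)\,e^{\theta\cdot z}\;z\otimes z,
\qquad\sum_{z\in Z}\Big(\sup_{s\ge0}|c_z(s)|\Big)|z|^2e^{\theta\cdot z}<\infty .
\end{equation}
Here each $z$ is a non-empty sum of vectors $y_j$, repetitions being allowed, and $c_z$ is a finite linear combination of decreasing exponentials. We keep in $Z$ only the $z$ with $c_z\not\equiv0$. For each $\omega\in\Omega$ we have $|z|\le K(-\omega\cdot z)$ on $Z$, and only finitely many $z$ have $-\omega\cdot z$ below a given bound.

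Choose $\omega_0\in\Omega$ such that $z\mapsto-\omega_0\cdot z$ is injective on the countable set $Z$. List $Z$ as $z_1,z_2,\dots$ in increasing order of this function. For each $k$, every $\omega$ close enough to $\omega_0$ satisfies
\begin{equation}\label{gap}
-\omega\cdot z_k<\inf_{i>k}(-\omega\cdot z_i).
\end{equation}
We prove the following statement by induction on $k\ge0$.
\begin{quote}
$(\mathrm P_k)$ \ For each $\omega$ in a neighborhood of $\omega_0$ and all large $r$, the matrix $A_\omega(r)$ is symmetric and has $z_1,\dots,z_k$ as eigenvectors. Any two of these vectors are parallel or orthogonal.
\end{quote}

\vskip .05in
\noindent\emph{Step 2: the case $k=0$.}
Fix $\omega\in\Omega$, take $r$ large, and write
\[
A=A_\omega(r),\quad b(\sigma)=\Phi_\sigma(r\omega),\quad
H(\sigma)=\sigma C(\sigma b(\sigma),\sigma^2),\quad X(\sigma)=D\Phi_\sigma(r\omega)A^{-1}.
\]
Then $X'=HX$ and $X(\infty)=I$. By Lemma~\ref{l:sector}(a), $b(\sigma)\cdot z\le(r-1)\,\omega\cdot z$ for all $z\in Z$. So \eqref{dir} gives an expansion of $H(\sigma)$ for $\sigma\ge\sigma_0$. Compare it with the convergent series in \eqref{dir} at a fixed large multiple of $\omega$. For each $l>0$, the norms of the terms with $-\omega\cdot z\ge l$ add up to at most $K\sigma e^{-\sigma(r-1)l}$, and
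\begin{equation}\label{tail}
\int_{\sigma_0}^\infty K\sigma e^{-\sigma(r-1)l}\,d\sigma=O(e^{-\sigma_0lr}).
\end{equation}
In particular $X=I+O(e^{-\kappa r})$ uniformly on $[\sigma_0,\infty)$. The matrix $X(\sigma_0)A$ is symmetric by assumption, so $A-A^\top=O(e^{-\kappa r})$. Lemma~\ref{l:sector}(c) gives $(\mathrm P_0)$.

\vskip .05in
\noindent\emph{Step 3: $z_k$ is an eigenvector.}
Assume $(\mathrm P_{k-1})$, fix $\omega$ close to $\omega_0$ and put $l=-\omega\cdot z_k$. Let $H_0$ be the sum of the terms of $H$ indexed by $z_1,\dots,z_{k-1}$. The matrices $z_i\otimes z_i$, $i<k$, commute with each other and with $A$. Hence
\[
X_0(\sigma)=\exp\Big(-\int_\sigma^\infty H_0\Big)
\]
solves $X_0'=H_0X_0$, and $X_0(\sigma_0)A$ is symmetric. Also $X_0=I+O(e^{-\kappa r})$ on $[\sigma_0,\infty)$. By Duhamel's formula, \eqref{gap} and \eqref{tail},
\begin{align*}
X(\sigma_0)-X_0(\sigma_0)&=-X_0(\sigma_0)\int_{\sigma_0}^\infty X_0^{-1}(H-H_0)X\,d\sigma\\
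&=-\beta(r)\,z_k\otimes z_k+O(e^{-(\sigma_0l+\kappa)r}),
\end{align*}
where
\[
\beta(r)=\int_{\sigma_0}^\infty\sigma\,c_{z_k}(\sigma^2)\,e^{\sigma b(\sigma)\cdot z_k}\,d\sigma .
\]
The analytic function $c_{z_k}(\sigma^2)$ vanishes at $\sigma_0$ to some finite order $\nu\ge0$, and has a constant sign on some interval $(\sigma_0,\sigma_1]$. On this interval $\sigma b(\sigma)\cdot z_k=-\sigma lr+O(1/r)$, while the integral over $[\sigma_1,\infty)$ is $O(e^{-\sigma_1lr})$. Therefore
\[
|\beta(r)|\ge K^{-1}r^{-\nu-1}e^{-\sigma_0lr}\qquad\text{for large }r .
\]
Both $X(\sigma_0)A$ and $X_0(\sigma_0)A$ are symmetric. Taking the antisymmetric part of their difference and dividing by $\beta(r)$, we get $[z_k\otimes z_k,A]=O(e^{-\kappa r})$. By Lemma~\ref{l:sector}(c) this commutator vanishes for large $r$, so $z_k$ is an eigenvector of $A$.

\vskip .05in
\noindent\emph{Step 4: orthogonality.}
By Lemma~\ref{l:sector}(b), for $i\le k$ and $\omega$ near $\omega_0$ we have $Q(\omega)z_i=q_i(\omega)z_i$. The matrix $C(\tau\omega)$ is the covariance of a measure with the same support as $\mu$, and $z_i$ is a non-zero vector in the span of the $y_j$. Thus $q_i>0$. Since $Q$ is homogeneous of degree $-2$, it follows that $\nabla q_i\ne0$. On the other hand,
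\[
q_i(\omega)\,z_i=\nabla_\omega\int_0^\infty z_i\cdot m(\tau\omega)\,d\tau
\]
is a gradient, so $\nabla q_i$ is parallel to $z_i$. If $z_i\cdot z_j\ne0$ with $i,j\le k$, the symmetry of $Q$ gives $q_i=q_j$ near $\omega_0$. Then $z_i$ and $z_j$ are parallel. This proves $(\mathrm P_k)$.

\vskip .05in
\noindent\emph{Step 5: conclusion.}
Any two vectors of $Z$ are parallel or orthogonal, so they all lie on the axes of one orthonormal basis. By \eqref{dir}, $C(\theta)$ is diagonal in this basis for $\theta$ in a non-empty open set, hence for all $\theta$ by analyticity. The function $\log M(\theta)$ is then a sum of functions of one coordinate each, and $\mu$ is a product measure.
\end{proof}

\end{document}
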